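# The spectra of Frobenius subalgebras of $\mathfrak{sl}_n$ containing a Cartan subalgebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerstenhaber and Giaquinto asserted in 2009 that if a Frobenius subalgebra of $\mathfrak{sl}_n$ contains a Cartan subalgebra, then the adjoint of its principal element has an unbroken string of integers as its spectrum. This has since been proved for seaweed algebras. We show that it is false in general, and we determine exactly which sets occur as spectra. For solvable subalgebras we prove that the spectrum is always $\{0,1\}$, as predicted by Coll and Mayers. We also show that integrality fails in every simple type other than $A$, with at most nine exceptions of small rank. Our starting point is Gubarev's method of substituting the unit into the Rota–Baxter identity.

## 1. Introduction

All algebras are nonzero and finite-dimensional over $\mathbb C$. A Lie algebra $\mathfrak g$ is *Frobenius* if the form $B_f(x,y)=f([x,y])$ is nondegenerate for some $f\in\mathfrak g^*$. The *principal element* of such an $f$ is the unique $h\in\mathfrak g$ with
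$$f([h,x])=f(x)\qquad(x\in\mathfrak g).$$
Ooms [O] showed that the eigenvalues of $\operatorname{ad}h$ and their multiplicities $m_\lambda$ do not depend on $f$, and that $m_\lambda=m_{1-\lambda}$. These eigenvalues form the *spectrum* of $\mathfrak g$.

When the spectrum is integral, we write $\Lambda(\mathfrak g)$ for the set of positive eigenvalues. The spectrum is then $\Lambda(\mathfrak g)\cup(1-\Lambda(\mathfrak g))$, and $1\in\Lambda(\mathfrak g)$.

### Three problems and what was known

**Unbrokenness.** Let $\mathfrak g\subset\mathfrak{sl}_n$ be Frobenius and contain a Cartan subalgebra. Gerstenhaber and Giaquinto [GG] proved that $h$ is semisimple and that the spectrum is integral. Their Theorem 2 (arXiv numbering) also asserts that the spectrum is an unbroken string. Their argument, however, concerns the eigenvalues of $h$ on $\mathbb C^n$, and does not exclude gaps for $\operatorname{ad}h$ on $\mathfrak g$. The assertion is recorded in [P] as a conjectural statement "verified for thousands of examples".

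It was proved for type A seaweed (biparabolic) algebras by Coll, Hyatt and Magnant [CHM], and for all seaweeds by Cameron, Coll, Hyatt and Magnant [CCHM]. In 2026 the multiplicities were shown to be unimodal for maximal parabolics [GILM], but not for all parabolics [C1]. The latter examples are seaweeds, so their spectra have no gaps.

**Binary spectrum.** The solvable subalgebras of $\mathfrak{sl}_n$ containing a Cartan subalgebra are the type A *Lie poset algebras*. Coll and Mayers [CM] predicted, from extensive calculations, that the Frobenius ones have spectrum $\{0,1\}$. They proved this for posets with no four-element chain and for their family of toral posets. Coll [C2] has very recently found an index formula valid for all posets.

**Integrality in other types.** Gerstenhaber and Giaquinto [GG, §1] expected integrality to hold with any simple Lie algebra in place of $\mathfrak{sl}_n$. They considered half-integers or multiples of $1/3$ possible but unlikely. Joseph [J] proved integrality for all Frobenius biparabolic subalgebras.

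### Results

For arbitrary Frobenius Lie algebras, principal elements can be non-semisimple or have irrational eigenvalues [DM]. Our first result shows that associativity alone prevents this. It also gives the form of unbrokenness that is true.

**Theorem A.** *Let $A$ be a unital associative algebra such that the Lie algebra $A/\mathbb C1$ is Frobenius, and let $h\in A$ lift a principal element. Then the minimal polynomial of $h$ is*
$$(t-c)(t-c-1)\cdots(t-c-m)$$
*for some $c\in\mathbb C$ and some integer $m$. In particular, $\operatorname{ad}h$ is semisimple with integer eigenvalues. Every finite set of positive integers containing $1$ equals $\Lambda(A/\mathbb C1)$ for some such $A$.*

The main result disproves unbrokenness and replaces it with a classification.

**Theorem B.** *Let $\Lambda$ be a finite set of positive integers. The following are equivalent.*

1. *$\Lambda=\Lambda(\mathfrak g)$ for a Frobenius subalgebra $\mathfrak g$ of some $\mathfrak{sl}_n$ that contains a Cartan subalgebra.*
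2. *Either $\Lambda=\{1\}$, or $1\in\Lambda$ and every $d\in\Lambda$ has $d-1\in\Lambda$ or $d+1\in\Lambda$.*

*For example, $\mathfrak{sl}_{27}$ has such a subalgebra of dimension $112$ with the following multiplicities.*

| $\lambda$ | $-4$ | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $m_\lambda$ | 1 | 1 | **0** | 8 | 46 | 46 | 8 | **0** | 1 | 1 |

**Theorem C.** *Every Frobenius type A Lie poset algebra has spectrum $\{0,1\}$, with $m_0=m_1$.*

**Theorem D.** *Let $\mathfrak s$ be simple of type $B_n$ $(n\ge3)$, $C_n$ $(n\ge10)$, $D_n$ $(n\ge5)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$. Then $\mathfrak s$ has a Frobenius subalgebra that contains a Cartan subalgebra and has a non-integral eigenvalue.*

We do not decide integrality for $D_4$ or $C_2,\dots,C_9$.

### The method

Gubarev [Gu] studies a Rota–Baxter operator $R$ on a unital algebra by repeatedly substituting the unit into the Rota–Baxter identity. On polynomials in $R(1)$, the operator acts by Faulhaber summation, a formula going back to Miller. Gubarev deduces that, for nonzero weight on a matrix algebra, $R(1)$ is diagonalizable and its eigenvalues form an arithmetic progression [Gu, Theorem B].

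We observe that a principal element is $R(1)$ for a partially defined Rota–Baxter operator. The same substitution then gives Theorem A, and hence an integer *level* for each basis vector of $\mathbb C^n$. Theorems B and C describe how these levels can interact with the order relation defining $\mathfrak g$.

## 2. Substituting the unit: proof of Theorem A

Identify $(A/\mathbb C1)^*$ with $\{f\in A^*:f(1)=0\}$, and write $A^f$ for the radical of $B_f$ on $A$. Suppose that $A^f=\mathbb C1$, and let $h\in A$ lift the principal element. Put
$$\mathcal B=\{(a,b)\in A\times A:\ f(az)=f(zb)\text{ for all }z\in A\}.$$
If $(a,b),(a',b')\in\mathcal B$, then
$$f(aa'z)=f(a'zb)=f(zbb').$$
Thus $\mathcal B$ is a unital subalgebra of $A\times A$.

This is the Rota–Baxter identity in another form. For $x\in\ker f$, the equation $f([R(x),z])=f(zx)$ defines $R(x)$ up to an additive scalar, and $\mathcal B$ consists of the pairs $(R(x),R(x)+x)$. Closure under multiplication reads
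$$R(x)R(y)=R\bigl(R(x)y+xR(y)+xy\bigr)\pmod{\mathbb C1},$$
and $R(1)=h$.

Since $(h,h+1)\in\mathcal B$, we have $(\varphi(h),\varphi(h+1))\in\mathcal B$ for every polynomial $\varphi$. Also, $(a,a)\in\mathcal B$ if and only if $a\in A^f$. Therefore
$$\varphi(h)=\varphi(h+1)\quad\Longrightarrow\quad\varphi(h)\in\mathbb C1.\tag{1}$$

Let $Z$ be the set of roots of the minimal polynomial of $h$. Choose $\varphi$ with
$$\varphi(t)\equiv t-\lambda\pmod{(t-\lambda)^{\dim A}}\qquad\text{for all }\lambda\in Z\cup(Z+1).$$
Then $\varphi(h)$ and $\varphi(h+1)$ both equal the nilpotent part of $h$. By (1) this part is scalar, hence zero. So $h$ is semisimple.

Let $Z_0=\{c,c+1,\dots,c+m\}\subset Z$ be a string with $c-1\notin Z$ and $c+m+1\notin Z$. Choose $\varphi$ equal to $1$ on $\{c,\dots,c+m+1\}$ and to $0$ on the rest of $Z\cup(Z+1)$. Then $\varphi(h)$ and $\varphi(h+1)$ both equal the spectral idempotent of $h$ for $Z_0$. By (1) this idempotent is $1$, so $Z=Z_0$.

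Finally, let $E_i$ be the spectral idempotent for $c+i$. Then $\operatorname{ad}h$ acts on $E_iAE_j$ as the integer $i-j$.

For the last assertion of the theorem, let $\Lambda\ni1$ be given, and put $K=\max\Lambda$. Let $A$ have the following basis:

- orthogonal idempotents $e_0,\dots,e_K$ with sum $1$;
- elements $z_i\in e_{i-1}Ae_i$ for $1\le i\le K$;
- elements $x_d\in e_0Ae_d$ and $y_d\in e_dAe_1$ for $d\in\Lambda\setminus\{1\}$.

Set $x_dy_d=z_1$, and let all other products of two non-idempotent basis elements vanish. The product respects the idempotents, and any product of three non-idempotent basis elements is zero. So $A$ is associative.

Let $f(z_i)=1$ for all $i$, and let $f$ vanish on the other basis elements. On the span of the $e_i$ and $z_i$, the radical of $B_f$ is $\mathbb C1$. The planes $\langle x_d,y_d\rangle$ are nondegenerate, and they are orthogonal to this span and to each other. Hence $A^f=\mathbb C1$.

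The principal element is $-\sum_i i\,e_i$. Its eigenvalues on $e_i,z_i,x_d,y_d$ are $0,1,d,1-d$ respectively. ∎

## 3. Levels, and necessity in Theorem B

For a preorder (a reflexive transitive relation) $\preceq$ on a set $P$ with $n\ge2$ elements, put
$$A(P)=\operatorname{span}\{e_{pq}:p\preceq q\}\subset M_n(\mathbb C).$$
A subalgebra of $\mathfrak{sl}_n$ containing the diagonal Cartan subalgebra is spanned by that Cartan subalgebra and by matrix units. Since $[e_{pq},e_{qr}]=e_{pr}$ for $p\ne r$, it has the form
$$\mathfrak g(P)=A(P)\cap\mathfrak{sl}_n\cong A(P)/\mathbb C1.$$
It is solvable exactly when $\preceq$ is a partial order.

For a functional $f$ on $A=A(P)$, draw an *arrow* $p\to q$ whenever $p\preceq q$ and $f(e_{pq})\neq0$. A *level function* for $f$ is a map $\ell:P\to\mathbb Z$ with $\ell_q=\ell_p+1$ for every arrow $p\to q$.

Given a level function, the element $h=-\sum_p\ell_pe_{pp}$ satisfies $f([h,x])=f(x)$ for all $x\in A$, and
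$$[h,e_{pq}]=(\ell_q-\ell_p)e_{pq}.$$
We call $\ell_q-\ell_p$ the *degree* of the relation $p\preceq q$. We call $(P,f)$ a *Frobenius pair* if $f$ has a level function and $A^f=\mathbb C1$. The spectrum of $\mathfrak g(P)$ is then the multiset of degrees of all relations, with one zero removed.

**Lemma 1.** *If $\mathfrak g(P)$ is Frobenius, then $(P,f)$ is a Frobenius pair for some $f$. The arrows of a Frobenius pair form a connected graph on $P$.*

*Proof.* By Theorem A, a principal element has a semisimple lift $h\in A$ with integer eigenvalues. The invertible diagonal matrices form a maximal torus of the algebraic group $A^\times$. After conjugating $f$ and $h$ by an element of $A^\times$, we may therefore assume $h=-\sum\ell_pe_{pp}$ with $\ell_p\in\mathbb Z$. The identity $f([h,e_{pq}])=f(e_{pq})$ says that $\ell$ is a level function.

If $T$ is a connected component of the graph of arrows, then $\sum_{p\in T}e_{pp}\in A^f$. Hence $T=P$. ∎

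**Proof of (1)⇒(2) in Theorem B.** Fix a Frobenius pair $(P,f)$, and let $\Lambda=\Lambda(\mathfrak g(P))$.

Suppose first that $2\notin\Lambda$. There is no path $p\to q\to r$, since $p\preceq r$ would have degree $2$. So every vertex is a source or a sink. By connectedness, $\ell$ takes only two values, and they are adjacent. Hence $\Lambda=\{1\}$.

It remains to show that each $d\in\Lambda$ with $d\geq2$ has a neighbour in $\Lambda$. Take $p\preceq q$ of degree $d$. Since $e_{pq}\notin A^f$, some $e_{rs}\in A$ satisfies
$$0\ne f([e_{pq},e_{rs}])=\delta_{qr}f(e_{ps})-\delta_{sp}f(e_{rq}).$$
Thus either $p\preceq q\preceq s$ with $p\to s$, or $r\preceq p\preceq q$ with $r\to q$. In both cases we have elements $x\preceq y\preceq z$ whose two relations have degrees $d$ and $1-d$, in some order.

By connectedness, some arrow is incident to $y$.

- An arrow $y\to t$ gives a relation $x\preceq t$, of degree one more than that of $x\preceq y$.
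- An arrow $t\to y$ gives a relation $t\preceq z$, of degree one more than that of $y\preceq z$.

So $d+1$ or $2-d$ is an eigenvalue. By the symmetry of the spectrum, $d+1\in\Lambda$ or $d-1\in\Lambda$. ∎

## 4. Constructing gaps: sufficiency in Theorem B

Call $a\in P$ a *bottom* if $p\preceq a$ implies $p=a$. The construction rests on a Frobenius pair with two bottoms at different levels.

Let $G=\{y,b,c,w,s_1,s_2,s_3\}$. Besides equalities, its relations are
$$y\preceq b,\qquad y\preceq c,\qquad p\preceq s_i\quad(p\in G,\ 1\le i\le3).$$
This is a preorder in which $s_1,s_2,s_3$ are equivalent and $y,w$ are bottoms. Let $f_G$ equal $1$ on the six matrix units
$$e_{yb},\quad e_{ys_1},\quad e_{bs_2},\quad e_{ws_2},\quad e_{cs_3},\quad e_{ws_3},$$
and $0$ on the others. A level function is
$$\ell_y=0,\qquad \ell_b=\ell_c=\ell_w=\ell_{s_1}=1,\qquad \ell_{s_2}=\ell_{s_3}=2.$$

**Lemma 2.** *$(G,f_G)$ is a Frobenius pair. Its eigenvalues are $-1,0,1,2$, with multiplicities $2,11,11,2$.*

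*Proof.* Put $Q=\{y,b,c,w\}$, $A=A(G)$ and $f=f_G$. Write elements of $A$ as
$$x=\begin{pmatrix}\alpha&\nu\\0&\sigma\end{pmatrix},\qquad \alpha\in A(Q),\quad \nu\in M_{4\times3},\quad\sigma\in M_3.$$
Let $N$ be the ideal defined by $\alpha=\sigma=0$. Then $N^2=0$, $\dim N=12$, and $\dim A/N=6+9=15$.

With columns ordered $y,b,c,w$, put
$$\Phi=\begin{pmatrix}1&0&0&0\\0&1&0&1\\0&0&1&1\end{pmatrix}.$$
Then $f(x)=\alpha_{yb}+\operatorname{tr}(\Phi\nu)$. For $\nu'\in N$,
$$B_f(x,\nu')=\operatorname{tr}\bigl((\Phi\alpha-\sigma\Phi)\nu'\bigr).$$
So $x\in N^\perp$ if and only if $\Phi\alpha=\sigma\Phi$.

The map $\Phi$ is onto, and its kernel is spanned by $(0,1,1,-1)^T$. Given $\alpha$, a solution $\sigma$ therefore exists exactly when $\alpha$ preserves this line, and it is then unique. The line is preserved exactly when
$$\alpha_{bb}=\alpha_{cc}=\alpha_{ww},\qquad\alpha_{yb}+\alpha_{yc}=0.$$
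Consequently $N^\perp=N\oplus\langle1,\xi,\eta\rangle$, where
$$\xi=e_{yy}+e_{s_1s_1},\qquad \eta=e_{yb}-e_{yc}+e_{s_1s_2}-e_{s_1s_3}.$$

We have $[\xi,\eta]=\eta$, so $B_f(\xi,\eta)=1$. An element of $A^f$ lies in $N^\perp$. Pairing it with $\xi$ and $\eta$, which are orthogonal to $N$, shows that it lies in $N\oplus\mathbb C1$.

The pairing $(A/N)\times N\to\mathbb C$ has rank $15-3=12=\dim N$. Thus $N\cap A^f=0$, and $A^f=\mathbb C1$.

Among the $27$ relations, the degrees $-1,0,1,2$ occur $2,12,11,2$ times respectively. ∎

The next operation is the analogue for preorders of gluing posets at an extremal element, as in [CM].

**Lemma 3 (gluing).** *Let $(P',f')$ and $(P'',f'')$ be Frobenius pairs with $P'\cap P''=\{a\}$, where $a$ is a bottom of both. Give $P=P'\cup P''$ the union of the two relations, and let $f$ extend $f'$ and $f''$. Then $(P,f)$ is a Frobenius pair, and the multiplicities add.*

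*Proof.* No other element lies below $a$, so the union of the relations is transitive. Shifting one level function makes the two agree at $a$.

Let $I'\subset A(P')$ and $I''\subset A(P'')$ be spanned by the matrix units other than $e_{aa}$. Then
$$A(P)=\mathbb C1\oplus I'\oplus I'',\qquad I'I''=I''I'=0.$$
Each of $I'$ and $I''$ is a complement to the scalars in its own algebra, so $B_f$ is nondegenerate on each. The claims follow. ∎

Call $u$ a *leaf on $a$* if $a\to u$ is an arrow and $a\preceq u$ is the only relation between $u$ and another element. Then $a$ is a bottom. Gluing in a two-element chain attaches a new leaf to any given bottom. This adds one eigenvalue $0$ and one eigenvalue $1$.

**Lemma 4 (merging leaves).** *Let $f$ be a functional on $A(P)$ with a level function $\ell$. Let $u,u'$ be leaves on distinct elements $a,a'$. Form $\widetilde P$ by adding the four relations*
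$$u\preceq u',\qquad u'\preceq u,\qquad a\preceq u',\qquad a'\preceq u,$$
*and extend $f$ by zero. Then $\widetilde P$ is a preorder, $\ell$ is still a level function, and $A(\widetilde P)^f=A(P)^f$. With $k=\ell_{a'}-\ell_a$, the new relations have degrees $k$, $-k$, $k+1$, $1-k$.*

*Proof.* In $\widetilde P$, the elements below either leaf are exactly $a,a',u,u'$. The elements above either leaf are exactly $u,u'$. The elements $a,a'$ remain bottoms. Transitivity follows. The arrows are unchanged, so $\ell$ is a level function, and the degrees are as stated.

Let $W$ be the span of the four new matrix units. A nonzero product of a new matrix unit with any matrix unit of $A(\widetilde P)$, in either order, has second index $u$ or $u'$. Among such units, $f$ is nonzero only on $e_{au}$ and $e_{a'u'}$. Their only factorizations into two matrix units involving a new one are
$$e_{au}=e_{au'}e_{u'u},\qquad e_{a'u'}=e_{a'u}e_{uu'}.$$
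Hence $W$ is an orthogonal sum of two nondegenerate planes, and $W\perp A(P)$. The radical is therefore unchanged. ∎

**Proof of (2)⇒(1) in Theorem B.** The two-element chain gives $\Lambda=\{1\}$.

For the other cases, take $K\geq1$ copies of $(G,f_G)$, and glue the element $w$ of each copy to the element $y$ of the next. By Lemmas 2 and 3, this is a Frobenius pair on $6K+1$ elements. Its positive eigenvalues are $1$ and $2$, with $m_1=11K$ and $m_2=2K$. It has bottoms $a_0,\dots,a_K$ at levels $0,\dots,K$.

Choose integers $c_1,\dots,c_K\ge0$. For each $k$, repeat the following step $c_k$ times: attach a new leaf to $a_0$ and a new leaf to $a_k$, and merge them. By Lemmas 3 and 4, each step preserves the Frobenius property and adds the positive eigenvalues $1,1,k,k+1$. The result satisfies
$$n=6K+1+2\sum_kc_k,\qquad
\sum_{d\ge1}m_dt^d=K(11t+2t^2)+\sum_{k=1}^Kc_k\,(2t+t^k+t^{k+1}).\tag{2}$$

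Now let $\Lambda\neq\{1\}$ satisfy condition 2 of the theorem. Then $1,2\in\Lambda$, and $\Lambda$ is a union of pairs $\{k,k+1\}$. Take $K=\max\Lambda-1$. Put $c_k=1$ if $\{k,k+1\}\subset\Lambda$, and $c_k=0$ otherwise. By formula (2), the set of positive eigenvalues is exactly $\Lambda$.

The example in $\mathfrak{sl}_{27}$ is the case $K=4$, $(c_1,c_2,c_3,c_4)=(0,0,0,1)$. ∎

**Remark.** In that example, $f$ is the sum of the coordinate functionals along a spanning tree, so it is *small* in the sense of [GG]. For such algebras, it was suspected in [GG, §5] that the eigenspace $\mathfrak g_1$ generates $\bigoplus_{d>0}\mathfrak g_d$. This fails too, since $\mathfrak g_3=0$ and $\mathfrak g_4\ne0$.

## 5. The solvable case: proof of Theorem C

Let $P$ be a poset, and let $(P,f)$ be a Frobenius pair with level function $\ell$. Write $A=A(P)$ and
$${\downarrow}p=\{x:x\preceq p\},\qquad{\uparrow}p=\{x:x\succeq p\},\qquad d(p)=|{\downarrow}p|,\qquad u(p)=|{\uparrow}p|.$$
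Define
$$\varepsilon(p)=\begin{cases}0&\text{if }d(p)<u(p),\\ 1/2&\text{if }d(p)=u(p),\\ 1&\text{if }d(p)>u(p).\end{cases}$$
The function $\varepsilon$ is order-preserving. We prove that $\ell=\varepsilon$, after shifting $\ell$ by an integer. Since $\ell$ is integer-valued, every relation then has degree $0$ or $1$, and Theorem C follows.

A *square of size $k\geq 1$* is a pair $(D,U)$, where $D$ is a down-set, $U$ is an up-set, $|D|=|U|=k$, and $p\prec q$ for all $p\in D$ and $q\in U$.

**Lemma 5.** *For every square $(D,U)$, the matrix $F=(f(e_{pq}))_{p\in D,\,q\in U}$ is invertible. In particular, the arrows contain a bijection from $D$ to $U$.*

*Proof.* Otherwise, choose nonzero $\alpha\in\mathbb C^D$ and $\beta\in\mathbb C^U$ with $\alpha^TF=0$ and $F\beta=0$. The element $x=\alpha\beta^T\in A$ is not scalar.

For $z\in A$ we have $z\alpha\in\mathbb C^D$ and $z^T\beta\in\mathbb C^U$. Hence
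$$f(zx)=(z\alpha)^TF\beta=0,\qquad f(xz)=\alpha^TF(z^T\beta)=0.$$
Thus $x\in A^f$, a contradiction. A nonzero term of $\det F$ gives the bijection. ∎

**Lemma 6.** *There is no square $(D,U)$ and nonempty set $T\subset P\setminus(D\cup U)$ such that the relations between $T$ and its complement are exactly those in $D\times T$ and $T\times U$.*

*Proof.* Suppose they exist. Let $Y$ be a matrix supported on $T\times U$. Then $Y^2=0$, so $f_1(z)=f((1+Y)z(1-Y))$ is conjugate to $f$. It agrees with $f$ on $D\times U$, and
$$f_1(e_{pt})=f(e_{pt})-\sum_{q\in U}Y_{tq}f(e_{pq})\qquad(p\in D,\ t\in T).$$
By Lemma 5 we can choose $Y$ so that all these values vanish.

Next let $X$ be supported on $D\times T$, and put $f_2(z)=f_1((1+X)z(1-X))$. Then $f_2$ still vanishes on $D\times T$, and
$$f_2(e_{tq})=f_1(e_{tq})+\sum_{p\in D}X_{pt}f(e_{pq})\qquad(t\in T,\ q\in U).$$
Again we can choose $X$ so that these values vanish.

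Now $f_2$ vanishes on every matrix unit with exactly one index in $T$. So the non-scalar element $\sum_{t\in T}e_{tt}$ lies in $A^{f_2}$. But $A^{f_2}$ is conjugate to $A^f=\mathbb C1$, a contradiction. ∎

**Proof of Theorem C.**

*Step 1: normalization.* If $a$ is minimal, $b$ is maximal and $a\prec b$, then $(\{a\},\{b\})$ is a square, so $\ell_b=\ell_a+1$. Thus all minimal elements below a given element have the same level, and this level agrees for comparable elements. By Lemma 1, $P$ is connected. We may therefore shift $\ell$ so that all minimal elements have level $0$ and all maximal elements have level $1$.

Call $p$ *good* if $\ell_p=\varepsilon(p)$, and *bad* otherwise. Minimal and maximal elements are good.

In a square $(D,U)$ of size $k$, each $p\in D$ satisfies $d(p)\le k<u(p)$. So $\varepsilon=0$ on $D$, and similarly $\varepsilon=1$ on $U$. The bijection in Lemma 5 raises levels by one. Hence
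$$\text{the two halves of a square contain equally many bad elements.}\tag{3}$$

Suppose that a bad element exists. Let $k$ be the minimum of $\min(d(p),u(p))$ over all bad $p$. Then $k\ge2$. Put
$$L=\{p:d(p)<k\},\qquad H=\{p:u(p)<k\},\qquad C=P\setminus(L\cup H).$$
Here $L$ is a down-set, $H$ is an up-set, and every bad element lies in $C$.

For $x\in C$, write $L(x)=L\cap{\downarrow}x$ and $H(x)=H\cap{\uparrow}x$. An up-set contains up-sets of every smaller size, obtained by deleting minimal elements. An up-set of size $k-1$ lies in $H$. Together with the dual statements, this gives
$$|L(x)|\ge k-1,\qquad|H(x)|\ge k-1\qquad(x\in C).\tag{4}$$

*Step 2: let $p$ be bad with $d(p)=k$. We claim:*

- *(a) $|H(p)|=k-1$.*
- *(b) Every $x\in C$ with $x\succeq p$ satisfies $x\preceq q$ for some bad $q$ with $u(q)=k$.*

If $|H(p)|\ge k$, choose an up-set $U\subset H(p)$ of size $k$. Since $p\notin H$, the pair $({\downarrow}p,U)$ is a square. Its lower half contains a bad element and its upper half does not. This contradicts (3), so (a) follows from (4).

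For (b), take $q=p$ if $x=p$ and $u(p)=k$. Otherwise ${\uparrow}x\setminus\{p\}$ is an up-set with at least $k$ elements. Choose an up-set $U$ of size $k$ inside it. By (3), applied to $({\downarrow}p,U)$, some $q\in U$ is bad. We have $u(q)\le k$ and $q\notin H$, so $u(q)=k$. This proves (b).

The order-dual statements hold by the same argument.

*Step 3: a contradiction.* By (b) and its dual, the following conditions on $x\in C$ are equivalent:

- $x\succeq p$ for some bad $p$ with $d(p)=k$;
- $x\preceq q$ for some bad $q$ with $u(q)=k$.

Let $T'$ be the set of $x\in C$ satisfying them. It is nonempty by the choice of $k$. It is upward closed in $C$ by the first description, and downward closed in $C$ by the second.

For $x\in T'$, with $p$ and $q$ as above, we have $H(x)\subset H(p)$ and $L(x)\subset L(q)$. By (a), its dual and (4),
$$|H(x)|=|L(x)|=k-1.$$

Let $T$ be a connected component of the comparability graph of $T'$. If $x\preceq x'$ in $T$, then $L(x)\subset L(x')$ and $H(x')\subset H(x)$. These inclusions are equalities, since the sizes agree. So $D=L(x)$ and $U=H(x)$ do not depend on $x\in T$. They form a square of size $k-1\ge1$.

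If $z\preceq x\in T$, then $u(z)\ge k$, so $z\in L$ or $z\in C$. In the first case $z\in D$, and in the second $z\in T$. Dually, every element above an element of $T$ lies in $U\cup T$. Thus the relations between $T$ and its complement are exactly $D\times T$ and $T\times U$. This contradicts Lemma 6.

Hence every element is good. ∎

**Remark.** The set $T$ in Lemma 6 is *balanced* in the sense of Coll [C2]. His index formula and Frobenius criterion offer another route to Theorem C. They imply that the relations from $\{\varepsilon=0\}$ to $\{\varepsilon=1\}$ span an abelian ideal of half the dimension of $\mathfrak g(P)$. The proof above does not use that formula.

## 6. Other simple types: proof of Theorem D

Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak s$, with root vectors $x_\gamma$. Suppose that $S$ and $X$ are disjoint sets of positive roots with the following properties.

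1. Every root that is a sum of two elements of $S\cup X$ lies in $S\cup X$.
2. $S$ is a basis of $\mathfrak t^*$.
3. The pairs $\{\gamma,\delta\}\subset S\cup X$ with $\gamma+\delta\in S$ form a partition of $X$.

Then $\mathfrak g=\mathfrak t\oplus\bigoplus_{\gamma\in S\cup X}\mathbb Cx_\gamma$ is a subalgebra. Let $f(x_\gamma)=1$ for $\gamma\in S$, and let $f$ vanish on $\mathfrak t$ and on the other root vectors.

The form $B_f$ pairs $\mathfrak t$ perfectly with $\langle x_\gamma:\gamma\in S\rangle$. The pairs in property 3 give nondegenerate planes, orthogonal to each other and to these two spaces. So $\mathfrak g$ is Frobenius. Its principal element is the $h\in\mathfrak t$ with $\gamma(h)=1$ for all $\gamma\in S$.

The following choices have the three properties.

**Type $G_2$.** With $\alpha$ the short and $\beta$ the long simple root, take
$$S=\{\beta,\ 3\alpha+2\beta\},\qquad X=\{\alpha+\beta,\ 2\alpha+\beta\}.$$
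Then $\alpha(h)=-1/3$, and the eigenvalues on $X$ are $2/3$ and $1/3$.

**Type $B_3$.** Take
$$S=\{\epsilon_1+\epsilon_2,\ \epsilon_1+\epsilon_3,\ \epsilon_2+\epsilon_3\},\qquad X=\{\epsilon_1,\epsilon_2\}.$$
Then $h=(\frac12,\frac12,\frac12)$, and $1/2$ is an eigenvalue.

**Type $D_5$.** Take
$$S=\{\epsilon_1+\epsilon_2,\ \epsilon_1+\epsilon_3,\ \epsilon_2+\epsilon_3,\ \epsilon_4\pm\epsilon_5\},\qquad X=\{\epsilon_i\pm\epsilon_j:i=1,2;\ j=4,5\}.$$
The pairs in property 3 are $\{\epsilon_1\pm\epsilon_j,\ \epsilon_2\mp\epsilon_j\}$. Here $h=(\frac12,\frac12,\frac12,1,0)$, and $1/2$ is an eigenvalue.

**Increasing the rank.** Suppose the Dynkin diagram of $\mathfrak s$ is obtained by deleting one node from that of a simple algebra $\mathfrak s'$. Add the highest root $\theta$ of $\mathfrak s'$ to $S$. This root lies outside the span of the old roots, and $\theta+\gamma$ is not a root for any positive root $\gamma$. So the three properties persist, as do the old eigenvalues. The chains
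$$B_3\subset B_4\subset\cdots,\qquad B_3\subset F_4,\qquad D_5\subset D_6\subset\cdots,\qquad D_5\subset E_6\subset E_7\subset E_8$$
now cover all the listed types except $C_n$.

**Type $C_n$, $n\ge10$.** Let $P_1$ be $G$ with $n-9$ leaves attached to $y$, and let $u$ be one of these leaves. Let $P_2$ be a two-element chain $a'\to u'$. In the disjoint union $P_1\sqcup P_2$, merge $u$ and $u'$. This gives a preorder $P$ on $n$ elements and a functional $f$ on $A=A(P)$. By Lemmas 2–4,
$$A^f=\langle1_{P_1},1_{P_2}\rangle,\qquad\text{where } 1_{P_i}=\sum_{p\in P_i}e_{pp}.$$

Embed $A\subset\mathfrak{gl}_n\subset\mathfrak{sp}_{2n}$ in the standard way, so that $e_{pq}$ has weight $\epsilon_p-\epsilon_q$. Let $x_1,x_2$ be root vectors for $\epsilon_y+\epsilon_w$ and $2\epsilon_{a'}$. They commute with each other. Since $y,w,a'$ are bottoms, they also commute with every off-diagonal matrix unit of $A$. So
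$$\mathfrak g=A\oplus\mathbb Cx_1\oplus\mathbb Cx_2$$
is a subalgebra containing a Cartan subalgebra of $\mathfrak{sp}_{2n}$.

Extend $f$ by $f(x_1)=f(x_2)=1$, so that $B_f(1_{P_i},x_j)=2\delta_{ij}$. Suppose $z+t_1x_1+t_2x_2$, with $z\in A$, lies in the radical. Pairing with the $1_{P_i}$ gives $t_1=t_2=0$. Then $z\in A^f$, and pairing with the $x_j$ gives $z=0$. Thus $\mathfrak g$ is Frobenius.

The principal element is the diagonal $h$ determined by $h_p-h_q=1$ for all arrows $p\to q$, together with
$$h_y+h_w=1,\qquad 2h_{a'}=1.$$
The levels in $G$ give $h_y-h_w=1$. Hence $h_y=1$, $h_u=0$ and $h_{u'}=-1/2$. The element $e_{uu'}\in\mathfrak g$ has eigenvalue $1/2$. ∎
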